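\documentclass[a4paper,twoside,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of geodesically equivalent
sub-Riemannian metrics on contact and quasi-contact distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Zelenko's classification of
geodesically equivalent sub-Riemannian metrics on generic corank 1
distributions. First we show that the Lagrange multiplier of a geodesic with
respect to the second metric is a linear function of its momentum with respect
to the first one. This turns geodesic equivalence into a single identity
between covectors. From it we deduce that on a contact distribution the metrics
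are constantly proportional. Then the same identity gives the normal form on a
quasi-contact distribution, together with its converse. No regularity of the
eigenvalues of the pair of metrics is assumed at any stage.
\end{abstract}

\section{Introduction}

A sub-Riemannian metric $G$ on a bracket-generating distribution $D\subset TM$
is a field of inner products on the spaces $D(q)$; all objects in this paper are
smooth. Curves tangent to $D$ are called {\it admissible}. The Hamiltonian of
$G$ is the function $h(p,q)=\frac12\|p|_{D(q)}\|^2$ on $T^*M$. The trajectories
of $\vec h$ with $h\neq0$ are the {\it normal extremals}, and their projections
to $M$ are the {\it normal geodesics}.

\begin{defin}
Metrics $G_1$ and $G_2$ on $D$ are geodesically equivalent at $q_0$ if, in a
neighborhood of $q_0$, each normal geodesic of either metric is a
reparametrization of a normal geodesic of the other.
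\end{defin}

The trivial example is a {\it constantly proportional} pair, $G_2=CG_1$ with a
constant $C>0$. For $D=TM$ there are many others. They were classified by Dini
and Levi-Civita \cite{levi} near {\it regular} points, that is, points near
which the {\it transition operator} $S$, defined by $G_2(v,w)=G_1(Sv,w)$, has a
constant number of distinct eigenvalues.

For $D\ne TM$ the first classification is due to Zelenko \cite{Z}. It concerns
distributions $D=\ker\omega$ of corank 1 of the following two types, where
$\Omega=d\omega|_D$.

\begin{enumerate}
\item $D$ is {\it contact}: $\dim M\geq3$ and $\Omega$ is nondegenerate. Here
geodesically equivalent metrics are constantly proportional
(\cite[Theorem 2]{Z}; Theorem \ref{contact} below).

\item $D$ is {\it quasi-contact}: $\dim M\geq4$ and the kernel of $\Omega$ is a
line at each point; these lines form the {\it abnormal line distribution}. Here
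the nontrivial pairs are explicit warped products of a line and a contact
structure (\cite[Theorem 3]{Z}; Theorem \ref{quasi} below).
\end{enumerate}

Our purpose is to give a simpler proof of these two theorems in full. The
Riemannian results of \cite{Z} are not considered.

The proof in \cite{Z} constructs an orbital diffeomorphism between the flows of
extremals and writes its equations in an eigenframe of $S$ near a regular point.
It then derives two divisibility conditions, analyzes the resulting relations
between the structure functions of the frame, and reaches non-regular points by
a limit. Later work has extended this method to other distributions. Jean,
Maslovskaya and Zelenko \cite{JMZ1,JMZ2} prolonged the equations to an infinite
algebraic system and studied it through the nilpotent approximation. Recently
Sinkule and Zelenko \cite{SZ} obtained the classification at regular points for
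all step 2 distributions, which include both types above. They compute minors of
that system in frames encoded by graphs. A related problem in dimension 3, the
recognition of the geodesics of a contact metric among families of curves, was
studied by Ivey \cite{ivey}.

We work instead with the Euler--Lagrange equation with a multiplier. One idea is
taken from \cite{Z}: the order of a pole on the fibers of $T^*M$ is compared on
the two sides of a differential equation. It is used once, in Proposition
\ref{linear}, whose content corresponds to the two divisibility conditions of
\cite{Z}. Also, Proposition \ref{rigid} is akin to the result of \cite{JMZ2}
that a conformal pair with a fiberwise polynomial orbital diffeomorphism is
constantly proportional. The simplification comes from two observations. First,
the components of $\Omega(v,\cdot)$ have no common factor, so a single
divisibility argument suffices. Secondly, once the multiplier is known to be
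linear, the Leibniz rule reduces the whole problem to one invariant identity,
which is solved by evaluating it on a few vectors. Thus we need no eigenframes,
structure functions, prolongations or nilpotent approximations, and no
distinction between regular and non-regular points. Beyond calculus and
elementary algebra we use only the Chow--Rashevskii theorem (see \cite{ABB}): on
a connected manifold with a bracket-generating distribution, any two points are
joined by a piecewise smooth admissible curve.

In section 2 we prove the linearity of the multiplier and derive the basic
identity, for both types of distributions at once. The contact case follows
immediately in section 3. Section 4 treats the quasi-contact case.

\section{Geodesic equivalence and the Lagrange multipliers}

Throughout this section $D=\ker\omega$ is contact or quasi-contact, and we work
in a small connected neighborhood $U$ of $q_0$. Since $\Omega\neq0$, we have
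$D+[D,D]=TM$. Hence a function on $U$ whose differential vanishes on $D$ is
constant.
\medskip

{\bf 2.1 The equation of geodesics.} Let $g$ be a field of symmetric bilinear
forms on $TM$, and let $q(s)$ be a curve with velocity $v=\dot q$. The
Euler--Lagrange expression of $\frac12g(v,v)$ is the covector
$$E_g=\Bigl(\frac{d}{ds}(g_{ij}v^j)-\frac12\,\partial_ig_{jk}\,v^jv^k\Bigr)dq^i .$$
It is additive in $g$. For a function $f$, a 1-form $\tau$ and a vector field
$Y$, the Leibniz rule gives
\begin{align}
E_{fg}&=fE_g+\dot f\,g(v,\cdot)-\tfrac12\,g(v,v)\,df,\label{Ef}\\
E_{\tau^2}&=\dot u\,\tau+u\,i_vd\tau,\qquad\text{where } u=\tau(v),\label{Etau}\\
E_g(Y)&=\frac{d}{ds}\,g(v,Y)-\tfrac12(L_Yg)(v,v).\label{EY}
\end{align}
We call $g$ an {\it extension} of a metric $G$ if $g|_D=G$. It need not be
nondegenerate. The following form of the multiplier rule is standard.

\begin{lemma}\label{EL}
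Let $g$ be an extension of $G$. An admissible curve with $P=G(v,v)>0$ is a
reparametrized normal geodesic of $G$ if and only if
\begin{equation}\label{geod}
E_g+\dot\mu\,\omega+\mu\,i_vd\omega=\rho\,\bigl(g(v,\cdot)+\mu\,\omega\bigr)
\end{equation}
for some functions $\mu(s)$ and $\rho(s)$. In this case $\rho=\dot P/(2P)$, and
$P^{-1/2}\bigl(g(v,\cdot)+\mu\omega\bigr)$ is a reparametrized normal extremal
on the level $h=\frac12$.
\end{lemma}

{\bf Proof.} The function $p(v)-\frac12g(v,v)-\mu\,\omega(v)$ of
$(v,\mu)\in T_qM\times\mathbb R$ has a unique critical point, given by
$v\in D(q)$ and $p=g(v,\cdot)+\mu\omega$. Its critical value is $h(p,q)$.
Therefore Hamilton's equations read
$$\dot q=v,\qquad \dot p=\partial_q\bigl(\tfrac12g(v,v)+\mu\,\omega(v)\bigr),$$
and the second of them is (\ref{geod}) with $\rho=0$. In an arbitrary
parametrization, passing to arc length divides $v$, $\mu$ and $d/ds$ by
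$\sqrt P$, and the equation becomes (\ref{geod}) with $\rho=\dot P/(2P)$. No
other $\rho$ can occur, because the value of (\ref{geod}) on $v$ is
$\frac12\dot P=\rho P$. $\Box$
\medskip

{\bf 2.2 Linearity of the multiplier.} Let $G_1$ and $G_2$ be two metrics on
$D$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product
and the norm of $G_1$. Define a skew-symmetric operator $J$ on $D$ and a
distribution $W$ by
$$\langle Jv,w\rangle=-\Omega(v,w),\qquad W=J(D).$$
Then $J$ is invertible on $W$. In the contact case $W=D$. In the quasi-contact
case $W$ is the orthogonal complement in $D$ of a unit vector field $X$ spanning
$\ker\Omega$.

Fix an extension $g_1$ of $G_1$, and use $(v,\lambda)\in D(q)\times\mathbb R$ as
linear coordinates on $T_q^*M$:
$$p=g_1(v,\cdot)+\lambda\,\omega .$$
From now on the dot denotes the derivative along the Hamiltonian field $\vec h_1$
of $G_1$. Thus $\dot q=v$ and
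\begin{equation}\label{geod1}
E_{g_1}+\dot\lambda\,\omega+\lambda\,i_vd\omega=0 .
\end{equation}
A {\it polynomial} will mean a polynomial in $(v,\lambda)$. Since $h_1$ is a
polynomial, the dot preserves polynomials with smooth coefficients.

We regard a section $\ell$ of $D^*$ also as the function $\ell(v)$ on $T^*U$.
Write $\ell=\langle\cdot,Y\rangle$ with $Y$ tangent to $D$, and evaluate
(\ref{geod1}) on $Y$ using (\ref{EY}). This gives the first of the relations
\begin{equation}\label{lam}
\dot\ell=\lambda\,\ell(Jv)+\ldots,\qquad E_g=\lambda\,g(Jv,\cdot)+\ldots,
\end{equation}
where the omitted terms are quadratic in $v$ and do not contain $\lambda$. The
second relation, valid for any $g$, follows from the first and (\ref{EY}).

\begin{prop}\label{linear}
Suppose that every normal geodesic of $G_1$ in $U$ is a reparametrized normal
geodesic of $G_2$, and let $g_2$ be any extension of $G_2$. Then there are a
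function $c>0$ on $U$ and sections $\ell$, $\rho$ of $D^*$ such that
(\ref{geod}) holds on $T^*U$ with
$$g=g_2,\qquad \mu=c\lambda+\ell(v),\qquad \rho=\rho(v).$$
Moreover $SJ=cJ$; in particular, $c$ does not depend on $g_2$.
\end{prop}

{\bf Proof.} Put $P=G_2(v,v)$ and $\rho=\dot P/(2P)$. By Lemma \ref{EL}, along
each normal extremal of $G_1$ equation (\ref{geod}) with $g=g_2$ has a solution
$\mu$. The restriction of this equation to $D$ is
\begin{equation}\label{hor}
\mu\,\Omega(v,\cdot)=\rho\,G_2(v,\cdot)-E_{g_2}|_D .
\end{equation}
It determines $\mu$ as a smooth function, homogeneous of degree 1, on the open
set $\{Jv\neq0\}$, which is dense in every fiber.

Both $\Omega(v,\cdot)$ and $G_2(v,\cdot)$ have two linearly independent linear
forms $x_1,x_2$ among their components. If $x_1F$ and $x_2F$ are polynomials on
a fiber, then so is $F$, because the equality $x_2(x_1F)=x_1(x_2F)$ forces $x_1$
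to divide the polynomial $x_1F$. So (\ref{hor}) has two consequences:
\begin{itemize}
\item[(a)] $R=P\mu$ is a cubic polynomial on each fiber;
\item[(b)] on a given fiber, $\mu$ is a polynomial if and only if $\rho$ is.
\end{itemize}
The coefficients of $R$ are smooth in $q$, as one sees by interpolation at
finitely many points with $Jv\ne0$. Hence $\dot R$ is a polynomial too.

Now evaluate (\ref{geod}) on a vector field $N$ with $\omega(N)=1$ and multiply
by $P$:
$$\dot R-\frac{3R\dot P}{2P}
=\tfrac12\dot P\,g_2(v,N)-R\,d\omega(v,N)-P\,E_{g_2}(N).$$
The right-hand side is a polynomial, so $P$ divides $R\dot P$ on each fiber. A
positive definite quadratic form in at least two variables is irreducible over
$\mathbb R$. Therefore $P$ divides $R$ or $\dot P$, and by (b) both $\mu$ and
$\rho$ are polynomials. By homogeneity they are linear:
$$\mu=c\lambda+\ell(v),\qquad \rho=e\lambda+\phi(v).$$
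The coefficients are again smooth, and (\ref{geod}) extends to $T^*U$ by
continuity.

By (\ref{lam}), the terms of (\ref{hor}) containing $\lambda$ give
$SJ-cJ=eS$, that is, $J-cS^{-1}J=e\,{\rm Id}$. The left-hand side is traceless,
since $J$ is skew-symmetric and $S^{-1}$ is symmetric. Thus $e=0$ and $SJ=cJ$.
Finally $c>0$, because it is an eigenvalue of $S$. $\Box$
\medskip

{\bf 2.3 The basic identity.} In the quasi-contact case choose a 1-form $\tau$
on $U$ with $\tau|_D=\langle X,\cdot\rangle$. In the contact case set $\tau=0$.
In both cases $W=D\cap\ker\tau$, and we write $u=\tau(v)$.

The relation $SJ=cJ$ says that $G_2-cG_1$ vanishes on $W\times D$. So, under the
hypothesis of Proposition \ref{linear}, $G_2$ has an extension
\begin{equation}\label{g2}
g_2=c\,g_1+b\,\tau^2
\end{equation}
with a smooth function $b$, and we apply the proposition to this extension.
Substitute (\ref{g2}) and $\mu=c\lambda+\ell$ into (\ref{geod}), expand by
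(\ref{Ef}) and (\ref{Etau}), and subtract $c$ times (\ref{geod1}). The result is
\begin{multline}\label{master}
(\dot c-c\rho)\,p+\bigl((bu)^{\textstyle\cdot}-\rho\,bu\bigr)\tau+bu\,i_vd\tau
-\tfrac12|v|^2dc-\tfrac12u^2db\\
+(\dot\ell-\rho\,\ell)\,\omega+\ell\,i_vd\omega=0 .
\end{multline}
For arbitrary $b$, $c$, $\ell$, $\rho$ this identity is equivalent to
(\ref{geod}) with $g=g_2$ and $\mu=c\lambda+\ell$.

\begin{prop}\label{rigid}
If (\ref{master}) holds with $c>0$ and with sections $\ell$, $\rho$ of $D^*$,
then
$$\ell|_W=0,\qquad dc|_W=0,\qquad \rho=\dot c/c .$$
\end{prop}

{\bf Proof.} By (\ref{lam}), $\dot u$ does not contain $\lambda$, since
$\tau(Jv)=0$. So $\lambda$ enters (\ref{master}) only through $p$ and
$\dot\ell$, and its coefficient gives
\begin{equation}\label{rho}
\dot c-c\rho=-\ell(Jv).
\end{equation}
Take $v\in W$, so that $u=0$, and evaluate (\ref{master}) on $w\in W$. In view
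of (\ref{rho}) we get
$$\tfrac12|v|^2dc(w)+\ell(Jv)\langle v,w\rangle+\ell(v)\langle Jv,w\rangle=0 .$$
For $w=v$ this says that $dc=-2\,\ell\circ J$ on $W$. For $w=Jv$ it then gives
$$\ell(v)\,|Jv|^2-|v|^2\,\ell(J^2v)=0,\qquad v\in W.$$
Let $z\in W$ be the vector with $\ell|_W=\langle z,\cdot\rangle$. For $v=z$ the
last equation is $2|z|^2|Jz|^2=0$, so $z=0$. Hence $\ell|_W=0$ and $dc|_W=0$,
and (\ref{rho}) yields $\rho=\dot c/c$. $\Box$
\medskip

With $\rho=\dot c/c$, identity (\ref{master}) takes its final form
\begin{equation}\label{basic}
c\Bigl(\frac{bu}{c}\Bigr)^{\textstyle\cdot}\tau+bu\,i_vd\tau
-\tfrac12|v|^2dc-\tfrac12u^2db
+c\Bigl(\frac{\ell}{c}\Bigr)^{\textstyle\cdot}\omega+\ell\,i_vd\omega=0 .
\end{equation}

\section{The case of contact distributions}

\begin{theor}[Zelenko]\label{contact}
Two sub-Riemannian metrics on a contact distribution are geodesically equivalent
at $q_0$ if and only if they are constantly proportional near $q_0$.
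\end{theor}

{\bf Proof.} Let the metrics be geodesically equivalent. Here $W=D$, so
$G_2=cG_1$ by Proposition \ref{linear} and $dc|_D=0$ by Proposition \ref{rigid}.
Hence $c$ is constant on $U$. The converse is obvious. $\Box$
\medskip

As in \cite{Z}, the contact assumption can be dropped in dimension 3.

\begin{cor}
The same statement holds for every bracket-generating distribution of rank 2 on
a 3-dimensional manifold.
\end{cor}

{\bf Proof.} Such a distribution is not integrable on any open set, so it is
contact on an open dense set. On the part of this set near $q_0$, the operator
$S$ of an equivalent pair is scalar and $d\,{\rm tr}\,S=0$. Both properties
extend by continuity. $\Box$

\section{The case of quasi-contact distributions}

Let $D$ be quasi-contact. Recall that $X$ is a $G_1$-unit vector field spanning
the abnormal line distribution, and that $W$ is its $G_1$-orthogonal complement
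in $D$. The flow of $X$ is denoted by $e^{tX}$.

\begin{theor}[Zelenko]\label{quasi}
Suppose that $G_1$ and $G_2$ are not constantly proportional in any neighborhood
of $q_0$. They are geodesically equivalent at $q_0$ if and only if the following
conditions hold near $q_0$.
\begin{enumerate}
\item $W$ is also $G_2$-orthogonal to $X$, and $W+[W,W]$ is the tangent
distribution of a foliation $\mathcal F$ by hypersurfaces.
\item The flow of $X$ sends leaves of $\mathcal F$ to leaves. We write
$\mathcal F_t=e^{tX}\mathcal F_0$, where $\mathcal F_0$ is the leaf through
$q_0$.
\item For some function $\beta(t)$ with $\beta(0)=1$, at the points of
$\mathcal F_t$ one has
$$G_1|_W=\beta(t)\,\bigl((e^{-tX})^*G_1\bigr)\big|_W .$$
\item For some constants $C_1>0$ and $C_2>-1$, $C_2\neq0$, at the points of
$\mathcal F_t$ one has
$$G_2|_W=\frac{C_1}{1+C_2\beta(t)}\,G_1|_W,\qquad
G_2(X,X)=\frac{C_1}{\bigl(1+C_2\beta(t)\bigr)^2}.$$
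\end{enumerate}
\end{theor}

We first rewrite these conditions. The form $L_X\omega=i_Xd\omega$ vanishes on
$D$, so the flow of $X$ preserves $D$, and $L_X$ acts on bilinear forms on $D$.
Put
$$\bar G=G_1-\langle X,\cdot\rangle^2 .$$
The field $X$ lies in the kernel of $\bar G$, and hence in the kernel of
$L_X\bar G$.

The existence of a foliation $\mathcal F$ as in conditions 1 and 2 is equivalent
to the existence of a function $t$ such that
\begin{equation}\label{t}
t(q_0)=0,\qquad dt|_D=\langle X,\cdot\rangle .
\end{equation}
Indeed, $[W,W]\not\subset D$ at every point, because $\Omega|_W\neq0$. If $t$ is
given, then $W$ is a hyperplane in $\ker dt$, so $W+[W,W]=\ker dt$; and the flow
permutes the level sets of $t$, since $X(t)=1$. If $\mathcal F$ is given, then
$X$ is transversal to it, for otherwise a tangent space of a leaf would contain
both $D$ and $[W,W]$. The function equal to $t$ on $\mathcal F_t$ then satisfies
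(\ref{t}).

Condition 3 says that $\bar G/\beta(t)$ is invariant under the flow of $X$. So
conditions 1--4 together mean that there is a function $t$ satisfying (\ref{t})
such that, with $f=C_2\beta(t)$,
\begin{gather}
f\,L_X\bar G=X(f)\,\bar G,\label{warp}\\
G_2=c\,G_1+b\,\langle X,\cdot\rangle^2,\qquad\text{where}\quad
c=\frac{C_1}{1+f},\quad b=-\frac{C_1f}{(1+f)^2}.\label{cb}
\end{gather}

The next lemma serves for both directions of the theorem.

\begin{lemma}\label{Xcomp}
Let $c>0$, $dc|_W=0$ and $b+c>0$ on $U$. The left-hand side of (\ref{basic})
vanishes identically on $X$ if and only if $c$ and $b$ are given by the formulas
in (\ref{cb}), with a constant $C_1>0$ and a function $f>-1$ satisfying
(\ref{warp}).
\end{lemma}

{\bf Proof.} Write $v=w+uX$ with $w\in W$. Since $\omega(X)=0$ and
$d\omega(v,X)=0$, equation (\ref{geod1}) gives $E_{g_1}(X)=0$. Split
$g_1=\tau^2+(g_1-\tau^2)$, and apply (\ref{Etau}) to the first summand and
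(\ref{EY}) to the second. We obtain
$$\dot u+u\,d\tau(v,X)=\tfrac12(L_X\bar G)(w,w).$$
Consequently, twice the value on $X$ of the left-hand side of (\ref{basic}) is
$$b\,(L_X\bar G)(w,w)-X(c)\,|w|^2+2u\,db(w)
+u^2\Bigl(2c\,X\Bigl(\frac bc\Bigr)-X(c)-X(b)\Bigr).$$
The coefficient of $u^2$ equals $c^2X\bigl((b+c)/c^2\bigr)$. So the expression
vanishes for all $w$ and $u$ exactly when
$$b\,L_X\bar G=X(c)\,\bar G,\qquad db|_W=0,\qquad
X\Bigl(\frac{b+c}{c^2}\Bigr)=0 .$$
As $dc|_W=0$, the last two equations say that the differential of $(b+c)/c^2$
vanishes on $D$, that is, this function is a positive constant $1/C_1$. With
$f=C_1/c-1$ this amounts to the formulas in (\ref{cb}), and the first equation
becomes (\ref{warp}). $\Box$
\medskip

{\bf Proof of Theorem \ref{quasi}.} We begin with the ``only if'' part. By
section 2, we have (\ref{g2}) and (\ref{basic}) with $dc|_W=0$ and $\ell|_W=0$,
and $b+c=G_2(X,X)>0$. Lemma \ref{Xcomp} gives (\ref{warp}) and (\ref{cb}) for
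some function $f$ with $df|_W=0$. It remains to show that $f$ does not vanish,
that $\tau$ can be chosen to be $dt$, and that $f$ depends only on $t$.

Evaluating (\ref{warp}) on a unit section of $W$, we get $X(f)=\kappa f$ with a
smooth function $\kappa$. Since $df|_W=0$, along any admissible curve $f$ solves
the linear equation $\dot f=\kappa uf$. By the Chow--Rashevskii theorem, $f$
vanishes either everywhere or nowhere on $U$. In the first case $G_2=C_1G_1$,
which is excluded. So $f$ and $b$ have no zeros.

Since $\ell|_W=0$, we can now write $\ell=rbu$ for a smooth function $r$.
Replacing $\tau$ by $\tau+r\omega$ does not change $u$, and it increases the sum
of the first two terms of (\ref{basic}) by
$$\Bigl(rc\Bigl(\frac{bu}{c}\Bigr)^{\textstyle\cdot}+\dot r\,bu\Bigr)\omega
+rbu\,i_vd\omega
=c\Bigl(\frac{\ell}{c}\Bigr)^{\textstyle\cdot}\omega+\ell\,i_vd\omega .$$
These are precisely its last two terms. Thus, for the new $\tau$,
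\begin{equation}\label{last}
c\Bigl(\frac{bu}{c}\Bigr)^{\textstyle\cdot}\tau+bu\,i_vd\tau
=\tfrac12|v|^2dc+\tfrac12u^2db .
\end{equation}
Taking a nonzero $v\in W$, we see that $dc$ is a multiple of $\tau$. By
(\ref{cb}), so are $df$ and $db$. Then (\ref{last}) shows that $i_vd\tau$
vanishes on $\ker\tau$ whenever $u\neq0$, and by linearity for all $v\in D$. In
particular $i_Xd\tau=0$. Moreover, the restriction of $d\tau$ to $\ker\tau$ has
the hyperplane $W$ in its kernel, so it is zero. Hence $d\tau=0$.

Near $q_0$ we therefore have $\tau=dt$ with $t$ as in (\ref{t}), and $f$ is a
function of $t$. Put $C_2=f(q_0)$ and $\beta=f/C_2$. Then $C_2>-1$, $C_2\neq0$
and $\beta(0)=1$, so conditions 1--4 hold.

For the ``if'' part, assume (\ref{t})--(\ref{cb}) with $f=C_2\beta(t)$, and take
$\tau=dt$ and $\ell=0$. Every term of (\ref{basic}) is then a multiple of $dt$.
Their sum vanishes on $X$ by Lemma \ref{Xcomp}, so (\ref{basic}) holds. This is
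equation (\ref{geod}) for $g_2=cg_1+b\,dt^2$ with $\mu=c\lambda$ and
$\rho=\dot c/c$. By Lemma \ref{EL}, the map
$$g_1(v,\cdot)+\lambda\,\omega\ \longmapsto\
\frac{g_2(v,\cdot)+c\lambda\,\omega}{\sqrt{G_2(v,v)}},\qquad |v|=1,$$
sends normal extremals of $G_1$ to reparametrized normal extremals of $G_2$. It
is a fiber-preserving diffeomorphism between the $\frac12$-levels of the two
Hamiltonians, so every normal extremal of $G_2$ on that level arises in this
way. Thus $G_1$ and $G_2$ are geodesically equivalent at $q_0$. $\Box$

\end{document}
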